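\documentstyle[aps,pre]{revtex}

\begin{document}

\title{Optimal bounds on chaotic advection in a convective flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Lagrangian Lyapunov exponent $\lambda$ of a heated fluid is studied in the full Boussinesq equations. The measured law $\lambda\sim Ra^{1/2}$ is proved as an upper bound, with an explicit prefactor. The Lyapunov spectra that smooth flows can approach at a given dissipation are found to fill a ball, so that the best prefactor for three-dimensional stirring is $1/\sqrt3$. Buoyancy at infinite Prandtl number cannot reach this value: in a layer its prefactor is below $0.562$. For planar convection the best prefactor is exactly $1/2$, at all Rayleigh and Prandtl numbers. With a suitably modulated heating it is approached from every initial state.
\end{abstract}
\vspace{0.5cm}

The rate at which nearby tracers separate controls mixing in many natural and industrial flows, and it can be exponential even when the flow is laminar \cite{aref,ottino}. Boffetta, Cencini, Espa and Querzoli \cite{BCEQ} measured this rate in a tank driven by a line heater. They found that the Lagrangian Lyapunov exponent $\lambda$ grows with the Rayleigh number as a power $0.51\pm0.02$. Their explanation is a rescaling of the equations without the diffusive terms, which predicts no prefactor.

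Several elements of a theory are available. The estimate of $\lambda$ by the inverse Kolmogorov time is due to Ruelle \cite{ruelle}. The bound of stretching by strain underlies the mixing efficiency of Ottino \cite{ottino}, and it extends to Sobolev flows \cite{BCJ}. Balances between dissipation and heat transport are standard \cite{howard}. Positivity of $\lambda$ has been proved for randomly forced Navier--Stokes flows \cite{BBP} and for planar Boussinesq flows with thermal noise \cite{CZ}, with no rate in the Rayleigh number. Flows that mix at a rate of the order allowed by their dissipation are known \cite{ACM}, and efficiencies have been optimized within families of shear protocols \cite{KO}. These works leave the best constant open. In a closed vessel the velocity gradient has zero mean, so the ideal uniform straining flow is not available. Isotropic turbulence, for instance, reaches about $0.13$ times the rms velocity gradient \cite{GP}.

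In this Letter we prove the square root law as an inequality and study its optimal form. We determine all the Lyapunov spectra compatible with a given dissipation, in any dimension, and show that in three dimensions buoyancy can be a strictly worse stirrer than a general force. For planar convection we obtain the exact prefactor.

We consider a rectangular tank $\Omega$ of height $H$, in dimension $d=2$ or $3$. The units are $H$ for length, $H^2/\kappa$ for time and $Q_aH/\alpha$ for temperature. Here $\kappa$ is the thermal diffusivity, $\alpha$ the conductivity and $Q_a$ the mean heating power per unit floor area. The equations are
\begin{equation}
Pr^{-1}(\partial_t u+u\cdot\nabla u)+\nabla p=\Delta u+Ra\,T e_z,\qquad \nabla\cdot u=0,
\label{mom}
\end{equation}
\begin{equation}
\partial_tT+u\cdot\nabla T=\Delta T+q(x,t),
\label{heat}
\end{equation}
with $Ra=g\beta Q_aH^4/(\alpha\nu\kappa)$, $Pr=\nu/\kappa\in(0,\infty]$ and a bounded heating $q$. As in the experiment, the walls are no-slip, $T=0$ on the plates $z=0,1$, and the sides are adiabatic. If the sides are replaced by periodic conditions we speak of a {\em layer}. We deal with global regular solutions, with $u$ Lipschitz in space, but assume no uniform bound on their derivatives.

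An overbar denotes the volume average, $\|f\|^2=\overline{|f|^2}$, and $\langle f\rangle$ is the long time average of $\overline f$. The vertical velocity is $w$. In our units $\langle q\rangle=1$, and
\[
h=\langle(1-z)q\rangle
\]
is the mean depth of the heating below the lid. Let $J$ be the long time average of the heat flux $\partial_zT$ lost through the floor. If limits do not exist, we take the upper one for $\langle|\nabla u|^2\rangle$ and the lower one for $J$.

Let $X_t$ be the flow map of the tracers and $\sigma_1\ge\dots\ge\sigma_d$ the singular values of $DX_t$. The exponents averaged over the tracers are
\begin{equation}
\lambda_i(t)={1\over t}\,\overline{\ln\sigma_i},\qquad \lambda=\limsup_{t\to\infty}\lambda_1(t).
\end{equation}
Incompressibility gives $\sum_i\lambda_i(t)=0$. Our results are the following.

(i) {\em Every solution satisfies
\begin{equation}
\limsup_{t\to\infty}\,2\sum_i\lambda_i(t)^2\le\langle|\nabla u|^2\rangle=Ra\,(h-J).
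\label{ball}
\end{equation}
If $q\ge0$ then $J\ge0$. Whenever $J\ge0$,
\begin{equation}
\lambda\le c_d\,(h\,Ra)^{1/2},\qquad c_2=1/2,\quad c_3=1/\sqrt3 .
\label{law}
\end{equation}}

(ii) {\em Let $d\ge2$, $\varepsilon>0$, and let $\mu_1\ge\dots\ge\mu_d$ have zero sum. There is a random smooth incompressible field $v$, vanishing near the walls and with all derivatives bounded, such that almost surely
\[
\langle|\nabla v|^2\rangle\le2|\mu|^2+\varepsilon,\qquad \limsup_{t\to\infty}|\lambda_i(t)-\mu_i|\le\varepsilon\quad\hbox{for all }i .
\]
Thus every ordered spectrum of zero sum in the ball (\ref{ball}) can be approached by stirring with a body force.}

(iii) {\em In a three-dimensional layer at $Pr=\infty$, the constant $c_3=0.577\dots$ in (\ref{law}) can be replaced by $11/\sqrt{384}=0.561\dots$}

(iv) {\em Let $d=2$, and fix any $Ra$, $Pr$, aspect ratio, $h\in(0,1)$ and $\varepsilon>0$. There is a smooth, bounded, random heating with $\langle q\rangle=1$ and depth $h$ such that, for every initial state, almost surely $J\ge0$ and
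\begin{equation}
\liminf_{t\to\infty}\lambda_1(t)\ge\left({1\over2}-\varepsilon\right)(h\,Ra)^{1/2}.
\label{lower}
\end{equation}}

Statement (i) combines the classical ideas recalled above, and we begin with it. Since $q$ is bounded, the energy estimates and the Poincar\'e inequality bound $\|T\|$ and $\|u\|$ in time. Multiplying (\ref{mom}) by $u$ and (\ref{heat}) by $1-z$, and averaging, we obtain
\[
\langle|\nabla u|^2\rangle=Ra\,\langle wT\rangle,\qquad \langle wT\rangle=h-J .
\]
Suppose $q\ge0$, and split $T$ into the solution of (\ref{heat}) with zero initial value and a solution without source. The first part is nonnegative, hence so is its flux $\partial_zT$ at the floor. The second decays exponentially in mean square, so by the second balance its mean flux vanishes. Therefore $J\ge0$.

Let $S$ be the symmetric part of $\nabla u$. For an incompressible field with our boundary conditions $\|\nabla u\|^2=2\|S\|^2$. Along a trajectory, first order perturbation of the eigenvalues of $DX_tDX_t^T$ gives, at almost every time,
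\begin{equation}
{d\over dt}\ln\sigma_i=n_i\cdot Sn_i
\label{sing}
\end{equation}
for some orthonormal basis $n_i$. We have $\sum_i(n_i\cdot Sn_i)^2\le|S|^2$. Volume preservation and Jensen's inequality then give (\ref{ball}), the inequality being valid for any such field. Finally $\sum_i\lambda_i=0$ implies $\lambda_1^2\le(1-1/d)\sum_i\lambda_i^2$, which proves (\ref{law}).

We now turn to (ii). The aim is a flow in which nearly every fluid element is strained along fixed material axes, at the constant rates $\mu_i$, while the walls stay at rest. We borrow twinning and repeated lamination from the theory of microstructure in solids \cite{BJ,MS}. Those constructions concern a single deformation. Here one hierarchy of layers must work for a whole history of deformations.

Let $\Phi_t$, $0\le t\le\tau$, be a smooth volume-preserving motion with $\Phi_0$ the identity. Call an open set of labels a {\em cell of type} $f(t)=(f_1,\dots,f_d)$ if on it $D\Phi_t=F(t)$ does not depend on position and
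\begin{equation}
C(t)=F^TF=\sum_ie^{2f_i(t)}\,e_i\otimes e_i ,
\end{equation}
with an orthonormal frame $e_i$ independent of time. Since $\dot C=2F^TSF$, the strain in a cell satisfies
\[
|S|^2={1\over4}{\rm tr}\,(C^{-1}\dot C)^2=|\dot f|^2 .
\]
We want to fill the tank with cells of type $t\mu$.

The basic move is a fine shear. Take a bounded open set $V$, orthonormal vectors $\xi,m$, and a smooth function $\gamma(t)$ with $\gamma(0)=0$. We claim that there is a volume-preserving motion $G_t$, compactly supported in $V$, such that
\begin{equation}
DG_t={\bf 1}\pm\gamma(t)\,\xi\otimes m
\label{shear}
\end{equation}
on two fixed open sets which fill $V$ up to an arbitrarily small volume. Moreover $DG_t$ and $\partial_tDG_t$ are bounded everywhere by a constant depending only on $\gamma$ and $d$.

To see this, choose a smooth periodic function $\phi$ with $|\phi''|\le1$ and $\phi''=\pm1$ on intervals covering most of the period. Choose a cutoff $0\le\chi\le1$, compactly supported in $V$ and equal to one on most of it. Put
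\[
\psi=r^2\chi\,\phi(m\cdot x/r),\qquad Z=(m\cdot\nabla\psi)\,\xi-(\xi\cdot\nabla\psi)\,m .
\]
The field $Z$ is incompressible. As $r\to0$ it is $O(r)$, and $\nabla Z=\chi\phi''\,\xi\otimes m+O(r)$. Let $G_t$ be the flow of $Z$ run for the time $\gamma(t)$. For small $r$ we have $|\nabla Z|\le2$, which gives the bounds. Points move by $O(r)$, so most of them remain where $\chi=1$. There they move along $\xi$ with velocity $r\phi'(m\cdot x/r)$, and (\ref{shear}) follows.

The key observation is that a single shear produces two cells of the same type. Given $f$ and two indices $i,j$, set $\theta=f_i-f_j$, and let $M_{ij}f$ be the vector in which $f_i$ and $f_j$ are replaced by
\begin{equation}
{f_i+f_j\over2}+{1\over2}\ln\cosh\theta,\qquad {f_i+f_j\over2}-{1\over2}\ln\cosh\theta .
\label{rec}
\end{equation}
In a cell of type $M_{ij}f(t)$, replace $\Phi_t$ by $\Phi_t\circ G_t$, with $\xi=e_i$, $m=e_j$ and $\gamma=\tanh\theta(t)$. On the two sets where (\ref{shear}) holds, the $(i,j)$ block of $C$ becomes $e^{f_i+f_j}$ times
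\begin{equation}
\left(\begin{array}{cc}1&0\\ \pm\gamma&1\end{array}\right)
\left(\begin{array}{cc}\cosh\theta&0\\0&1/\cosh\theta\end{array}\right)
\left(\begin{array}{cc}1&\pm\gamma\\0&1\end{array}\right)
=\left(\begin{array}{cc}\cosh\theta&\pm\sinh\theta\\ \pm\sinh\theta&\cosh\theta\end{array}\right).
\end{equation}
The eigenvalues of the block are $e^{2f_i}$ and $e^{2f_j}$. Its eigenvectors $(e_i\pm e_j)/\sqrt2$ and $(e_i\mp e_j)/\sqrt2$ do not depend on time. Both sets are therefore cells of type $f(t)$. The rest of the old cell has bounded strain and arbitrarily small volume, so its contribution to $\overline{|S|^2}$ is as small as we wish.

Iteration of (\ref{rec}) erases any history. Consider the sweep $M=M_{d-1,d}\circ\dots\circ M_{12}$ on the hyperplane $\sum_if_i=0$. Each factor keeps $f_i+f_j$ and replaces $\theta$ by $\ln\cosh\theta$. Hence it strictly decreases $|f|$ unless $\theta=0$, in which case it leaves $f$ fixed. It follows that $|Mf|<|f|$ for $f\ne0$, and by compactness $M^N\to0$ uniformly on bounded sets.

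The derivative of each factor has norm at most one. At the origin it is the orthogonal projection on $\{f_i=f_j\}$. These subspaces have no common nonzero vector in the hyperplane, so $DM(0)$ has norm less than one there. Consequently $DM^N\to0$ uniformly on bounded sets as well.

Fix a small $\delta$ and put $\tau=\delta^{-3}$. Choose $N$ so large that $f^0(t)=M^N(t\mu)$ satisfies $|f^0|,|\dot f^0|\le\delta$ on $[0,\tau]$. Start from the linear motion $F_0(t)={\rm diag}\,e^{f^0_i(t)}$, for which $\Omega$ is a single cell. Undo the $N(d-1)$ factors of $M^N$ one after the other, shearing all the current cells each time. The leftover parts are never touched again. We arrive at a motion
\[
\Phi_t=F_0(t)\,\Psi_t ,
\]
with $\Psi_t$ compactly supported in $\Omega$. Finitely many cells of type $t\mu$ fill all but a fraction $\delta$ of the tank, and $\overline{|S|^2}\le|\mu|^2+\delta$ at all times.

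Let $v_0$ be the velocity field of $\Psi_t$. The velocity gradient of $\Phi_t$ is ${\rm diag}\,\dot f^0+F_0\nabla v_0F_0^{-1}$. The second term is the gradient of a compactly supported incompressible field on $F_0\Omega$, so its mean square is twice that of its symmetric part. Therefore
\begin{equation}
\|\nabla v_0\|\le\sqrt2\,e^{2\delta}\left[(|\mu|^2+\delta)^{1/2}+\delta\right].
\label{cost}
\end{equation}

This settles one long stroke. To prevent successive strokes from cancelling we insert random rotations, an idea familiar from products of random matrices \cite{F}. Pack the cells with finitely many disjoint closed balls, leaving out a fraction at most $2\delta$ of $\Omega$. For a rotation ${\sf R}$, choose measurably a skew matrix ${\sf K}$ of operator norm at most $\pi$ with $e^{\sf K}={\sf R}$. In the ball of center $x_0$ and radius $\varrho$, run for unit time the incompressible field
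\[
\chi_0(|x-x_0|/\varrho)\,{\sf K}(x-x_0),
\]
where the cutoff $\chi_0$ equals one on $[0,1-\delta]$ and vanishes near $1$. Its gradient is $O(1/\delta)$, whatever the radius. The cores of the balls turn rigidly by ${\sf R}$, and their complement $\Omega'$ has volume fraction $O(\delta)$.

One period, of length $P=\tau+1$, consists of this rotation followed by $\Psi_t$. We reparametrize time in both stages so that the velocity vanishes near their ends, with speed at most $1+\delta$. The field $v$ repeats this protocol with independent rotations ${\sf R}_n$, uniform on $SO(d)$.

Let $Y$ be the map of one period. For $1\le k<d$ define
\begin{equation}
\Lambda_k(x)=\inf_\zeta{\bf E}\ln|DY(x)\,\zeta| ,
\end{equation}
where $\zeta$ runs over the unit $k$-dimensional volume elements and ${\bf E}$ is the average over ${\sf R}$. In a core $DY=F_0(\tau)^{-1}F(\tau){\sf R}$, with $F$ the deformation of the cell. Hence
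\[
\ln|DY\zeta|\ge\tau(\mu_1+\dots+\mu_k)-k\delta+\ln|{\sf R}\zeta\cdot(e_1\wedge\dots\wedge e_k)| .
\]
By invariance, the mean of the last term does not depend on $\zeta$ or on the frame. It is finite, being the integral of the logarithm of a nonzero polynomial on $SO(d)$.

On $\Omega'$ we use the crude bound $\ln|DY\zeta|\ge-k\int_0^P|\nabla v|\,dt$ along the trajectory. By (\ref{cost}) and the Cauchy--Schwarz inequality, this set lowers $\overline{\Lambda_k}$ by $O(\delta^{-1}+\tau\delta^{1/2})$ at most. The rotation stage adds $O(\delta^{-2})$ to the time integral of the dissipation. Since $\tau=\delta^{-3}$, for any $\varepsilon'>0$ and $\delta$ small enough we have
\begin{equation}
{\overline{\Lambda_k}\over P}\ge\mu_1+\dots+\mu_k-\varepsilon',\qquad {1\over P}\int_0^P\|\nabla v\|^2dt\le2|\mu|^2+\varepsilon' ,
\label{period}
\end{equation}
the second bound holding for every ${\sf R}$.

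We pass to long times, allowing for a perturbation that will be needed in (iv). Let $u=v+b$ be incompressible, vanish on the walls, and not depend on future rotations. Suppose that the integral of $\|\nabla b\|$ over the $n$th period is at most a deterministic $\epsilon_n\to0$. We claim that almost surely
\begin{equation}
\liminf_{t\to\infty}\,[\lambda_1(t)+\dots+\lambda_k(t)]\ge\overline{\Lambda_k}/P .
\label{long}
\end{equation}

Fix a unit element $\zeta_0$. Let $x_n=X_{nP}(x)$, and let $\zeta_n$ be the element $DX_{nP}(x)\zeta_0$, normalized. Both are independent of ${\sf R}_n$. The variables
\[
\Xi_n=\overline{\ln|DY_{{\sf R}_n}(x_n)\,\zeta_n|}
\]
are bounded. Their conditional mean given the past is at least $\overline{\Lambda_k(x_n)}=\overline{\Lambda_k}$. By the strong law for bounded martingale differences, the lower limit of their arithmetic means is at least $\overline{\Lambda_k}$.

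It remains to compare $\Xi_n$ with the true increment of $\overline{\ln|DX\zeta_0|}$. Follow for one period the trajectories of $u$ and $v$ that start from $x_n$, and call $F_u,F_v$ their deformations. By Gronwall's lemma their distance is $O(\int|b|\,dt)$, the integral being taken along the first one. The matrix $F_v^{-1}F_u$ solves a linear equation with coefficient $F_v^{-1}(\nabla u-\nabla v)F_v$, each gradient being evaluated on its own trajectory. Since $v$ is uniformly smooth, the logarithms of the operator norms of this matrix and of its inverse are $O(\int(|b|+|\nabla b|)\,dt)$. After averaging over $x$, the two increments differ by $O(\epsilon_n)$. Finally $\sigma_1\cdots\sigma_k\ge|DX\zeta_0|$, and the averaged logarithms vary by a bounded amount within a period. This proves (\ref{long}).

Take now $b=0$. Summation by parts gives
\[
\sum_i\mu_i\lambda_i=\sum_{k<d}(\mu_k-\mu_{k+1})(\lambda_1+\dots+\lambda_k).
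\]
By (\ref{period}) and (\ref{long}) the lower limit of this sum is at least $|\mu|^2-\varepsilon'(\mu_1-\mu_d)$. By (\ref{ball}) the upper limit of $\sum_i\lambda_i^2$ is at most $|\mu|^2+\varepsilon'/2$. Hence $\limsup\sum_i(\lambda_i-\mu_i)^2=O(\varepsilon')$, and (ii) is proved. The choice $\mu\propto(2,-1,-1)$ shows that no argument using the dissipation alone can lower $c_3$.

Buoyancy, however, acts in one direction only. The effect of the resulting lack of vertical vorticity on stirring has been examined numerically in mantle convection \cite{FR}. Statement (iii) turns it into an inequality.

In a layer at $Pr=\infty$, the vertical vorticity is harmonic by (\ref{mom}) and vanishes on the plates, so it is zero. The horizontal $2\times2$ block of $\nabla u$ is thus symmetric, and by periodicity its determinant has zero mean. Write
\[
w_z=\partial_zw,\qquad a=\left({S_{11}-S_{22}\over2},\,S_{12}\right),\qquad a'=(S_{13},S_{23}).
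\]
The determinant equals $w_z^2/4-|a|^2$, and $2|S|^2=3w_z^2+4|a|^2+4|a'|^2$. Therefore
\begin{equation}
\|\nabla u\|^2=\overline{\cal Q},\qquad {\cal Q}={8\over3}w_z^2+{16\over3}|a|^2+4|a'|^2 .
\end{equation}
For a unit vector $n$ with $n_z^2=1-s$ we have
\[
n\cdot Sn-{w_z\over12}\le\left({11\over12}-{3s\over2}\right)w_z+s|a|+2\sqrt{s(1-s)}\,|a'| .
\]
By the Cauchy--Schwarz inequality, the square of the right hand side is at most ${\cal Q}$ times
\begin{equation}
{3\over8}\left({11\over12}-{3s\over2}\right)^2+{3s^2\over16}+s(1-s)={121\over384}-{s(1-s)\over32}\le{121\over384}.
\end{equation}
We average this bound, use $\overline{w_z}=0$, and insert the result in (\ref{sing}). This gives $\lambda^2\le(121/384)\,Ra\,(h-J)$, which proves (iii).

In the plane, by contrast, the optimal flow can be driven by heat alone. Write the coordinates as $(x,z)$. Take $\mu=(\mu_1,-\mu_1)$ with $\mu_1$ slightly below $(h\,Ra)^{1/2}/2$, and $\varepsilon'$ so small that $4\mu_1^2+\varepsilon'\le h\,Ra$. Build $v$ in the left half of the tank and extend it by mirror reflection. Then tile the tank with copies of this flow reduced by a factor $\ell$, the inverse of an integer, keeping time unchanged. Call the resulting field $U$ and its vertical component $W$.

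Both inequalities (\ref{period}) hold for $U$, and $\sup|U|=O(\ell)$. By the law of large numbers, $D=\langle|\nabla U|^2\rangle$ is almost surely a constant, with $D\le h\,Ra$.

The vorticity $\omega$ of $U$ is odd about the vertical mid-line of the tank. So is the integrand in
\begin{equation}
T_0(x,z,t)={1\over Ra}\int_0^x\left[Pr^{-1}(\partial_t\omega+U\cdot\nabla\omega)-\Delta\omega\right]dx' .
\end{equation}
Hence $T_0$ vanishes near all the walls. For any profile $\Theta(z)$, the pair $(U,T_0+\Theta)$ satisfies the curl of (\ref{mom}), and thus (\ref{mom}) itself. It satisfies (\ref{heat}) with
\begin{equation}
q=(\partial_t+U\cdot\nabla-\Delta)(T_0+\Theta).
\label{source}
\end{equation}
We impose
\begin{equation}
\Theta(0)=\Theta(1)=0,\qquad\Theta'(0)=h-D/Ra\ge0,\qquad\Theta'(1)=\Theta'(0)-1 .
\label{ends}
\end{equation}
Then $\overline q=1$ and $J=\Theta'(0)$. By the balance in (\ref{ball}), the depth of this heating is $h$.

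The remaining freedom in $\Theta$ makes this solution attract all the others. We use an energy estimate in the style of the background method \cite{DC}. Take $\Theta=B(z-1/2)$, with $B\ge1$, outside two layers of thickness $\ell_0$ at the plates. Inside them join smoothly to (\ref{ends}), with $\Theta'-B=O(B/\ell_0)$. For any solution with the same heating put $b=u-U$ and $\eta=T-T_0-\Theta$, and define
\[
E=Pr^{-1}\|b\|^2+{Ra\over B}\|\eta\|^2,\qquad {\cal D}=\|\nabla b\|^2+{Ra\over B}\|\nabla\eta\|^2 .
\]
The work of buoyancy cancels against the uniform part of $\Theta'$, leaving
\begin{equation}
{1\over2}{dE\over dt}=-{\cal D}+Pr^{-1}\,\overline{U\cdot(b\cdot\nabla b)}-{Ra\over B}\,\overline{\eta\,b\cdot\nabla T_0}-{Ra\over B}\,\overline{(\Theta'-B)\,\eta\,b_z}\, ,
\end{equation}
where $b_z$ is the vertical component of $b$.

Both $b$ and $\eta$ vanish on the plates. The Poincar\'e inequality therefore holds with constant one in the tank and with constant $\ell_0$ in the thin layers. The last three terms are thus bounded by ${\cal D}$ times
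\[
Pr^{-1}\sup|U|,\qquad (Ra/B)^{1/2}\sup|\nabla T_0|,\qquad O(\ell_0\,(Ra\,B)^{1/2}),
\]
respectively. Choosing in turn $\ell$ small, $B$ large and $\ell_0$ small, we make each factor less than $1/6$. Then $dE/dt\le-{\cal D}\le-cE$ for some $c>0$, and
\[
\int_t^\infty\|\nabla b\|^2dt'\le E(0)\,e^{-ct}
\]
for every realization of the rotations.

Every solution therefore has dissipation $D$, and hence $J=h-D/Ra\ge0$. Since planar solutions are unique, $b$ does not depend on future rotations. We can apply (\ref{long}) with $k=1$, which gives (\ref{lower}) and completes the proof of (iv).

Three consequences of the construction are worth recording. First, by mirror symmetry the planar solution, pressure included, extends periodically in $x$. Taken constant in the third direction, it is also a solution in a three-dimensional layer. The best prefactor there lies between $1/2$ and $1/\sqrt3$, and between $1/2$ and $0.562$ at $Pr=\infty$.

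Second, the similarity postulated in Ref.~\cite{BCEQ} can be realized exactly. Let $U_1$ be the field built for $Ra=1$ with $\ell=1$, and set $U=Ra^{1/2}U_1(x,z,Ra^{1/2}t)$. Equations (\ref{source}) and (\ref{ends}) give a solution for every $Ra$ and $Pr$, with tracer paths independent of both. Its Finite Size Lyapunov Exponent, divided by $Ra^{1/2}$, collapses on one curve at all separations. No stability is claimed for this family.

Third, the finer planar bound $\lambda\le{1\over2}[Ra\,(h-J)]^{1/2}$ is optimal even for positive heating. Take $\ell$ so small that $|W|\le1$, and use $\Theta=Bz(1-z)/2$ in (\ref{source}). This profile contributes $B[1+W(1/2-z)]\ge B/2$ to $q$, so that $q>0$ for large $B$. Dividing $T$ and $q$ by $B$ and multiplying $Ra$ by $B$ restores $\langle q\rangle=1$. The flow and the product $Ra\,(h-J)$ are unchanged.

Let us compare (\ref{law}) with the data of Ref.~\cite{BCEQ}, treating the heater as a volume source that spans the tank. The Rayleigh number ${\cal R}a$ used there is dimensionless when the heat input is a power per unit length. Then $Ra={\cal R}a\,H/L=0.4\,{\cal R}a$, with $L$ the width of the tank, and $h\simeq0.93$. At ${\cal R}a=2.39\times10^8$ we get $\lambda\le5.5\times10^3$, or $\lambda\le4.7\times10^3$ if the motion is planar. The reported value is $3100\pm200$. Without adjustable parameters, the bound is within a factor of two of the measurement.

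The derivation also changes the interpretation of the exponent. The rescaling of Ref.~\cite{BCEQ} leaves out the heater. If $q$ is kept and both diffusive terms are dropped, the invariance of (\ref{mom}) and (\ref{heat}) at fixed $Pr$ becomes
\[
u\to Au,\qquad t\to t/A,\qquad T\to T/A,\qquad Ra\to A^3Ra ,
\]
which would give the power $1/3$. The power $1/2$ in (\ref{ball}) comes instead from the balance between buoyant work and viscous dissipation.

In conclusion, the square root law is a rigorous ceiling for chaotic advection in heated flows. Its constant is optimal for mechanical stirring in any dimension and for convection in the plane. The heating that achieves (\ref{lower}) is designed for the purpose: it is distributed, finely modulated and of both signs. We have not proved a lower bound for a steady line heater, and the exact constant for three-dimensional convection remains open.

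\begin{thebibliography}{99}

\bibitem{aref} H. Aref, J. Fluid Mech. {\bf 143}, 1 (1984).

\bibitem{ottino} J.M. Ottino, {\em The Kinematics of Mixing: Stretching, Chaos, and Transport} (Cambridge University Press, 1989).

\bibitem{BCEQ} G. Boffetta, M. Cencini, S. Espa and G. Querzoli, {\em Experimental evidence of chaotic advection in a convective flow}, arXiv:nlin/0103017; see also arXiv:chao-dyn/9908008.

\bibitem{ruelle} D. Ruelle, Phys. Lett. A {\bf 72}, 81 (1979).

\bibitem{BCJ} E. Bru\'e, M. Colombo and C.J.P. Johansson, arXiv:2510.02921.

\bibitem{howard} L.N. Howard, J. Fluid Mech. {\bf 17}, 405 (1963); D. Goluskin, arXiv:1506.01656.

\bibitem{BBP} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, arXiv:1809.06484.

\bibitem{CZ} D. Chen and Y. Zheng, arXiv:2603.26805.

\bibitem{ACM} G. Alberti, G. Crippa and A.L. Mazzucato, arXiv:1605.02090.

\bibitem{KO} D.V. Khakhar and J.M. Ottino, Phys. Fluids {\bf 29}, 3503 (1986); D. D'Alessandro, M. Dahleh and I. Mezi\'c, IEEE Trans. Automat. Control {\bf 44}, 1852 (1999).

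\bibitem{GP} S.S. Girimaji and S.B. Pope, J. Fluid Mech. {\bf 220}, 427 (1990).

\bibitem{BJ} J.M. Ball and R.D. James, Arch. Rational Mech. Anal. {\bf 100}, 13 (1987).

\bibitem{MS} S. M\"uller and V. \v{S}ver\'ak, J. Eur. Math. Soc. {\bf 1}, 393 (1999); A. DeSimone and G. Dolzmann, Arch. Rational Mech. Anal. {\bf 161}, 181 (2002).

\bibitem{F} H. Furstenberg, Trans. Amer. Math. Soc. {\bf 108}, 377 (1963); A. Avila and J. Bochi, Israel J. Math. {\bf 131}, 125 (2002).

\bibitem{FR} S. Ferrachat and Y. Ricard, Earth Planet. Sci. Lett. {\bf 155}, 75 (1998); N. Coltice and J. Schmalzl, Geophys. Res. Lett. {\bf 33}, L23304 (2006).

\bibitem{DC} C.R. Doering and P. Constantin, Phys. Rev. E {\bf 53}, 5957 (1996).

\end{thebibliography}

\end{document}
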